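# Rényi Entanglement Entropy in Gaussian Boson Sampling with Arbitrary Squeezing: Page Curves, Constant Corrections and Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Gaussian boson sampling, squeezed vacuum states are mixed by a Haar-random interferometer. The entanglement across an extensive cut of the output has been computed exactly for equally squeezed inputs. We treat arbitrary bounded squeezing strengths, including vacuum inputs, and every real Rényi order $\alpha>0$, including the von Neumann entropy. We prove that the entropy is a volume term plus a constant plus a Gaussian fluctuation, with convergence of all moments. All three are given by the solution of two scalar equations. The limiting variance is positive unless the limiting squeezing vanishes. For $\alpha>1/2$ we also bound the variance of a $k$-mode subsystem of $n$ modes by $C\min(k,n-k)/n$. It follows that the von Neumann entropy is strongly typical exactly when one side of the cut has $o(n)$ modes.

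## I. Introduction

Gaussian boson sampling (GBS) [1] is a leading proposal for demonstrating quantum advantage. It sends $n$ squeezed modes through a random interferometer and counts photons. The entanglement before the measurement limits how well tensor networks can represent the state. Its average across a cut of $k=rn$ modes is called a Page curve, after Ref. [2]. One also asks whether a single interferometer is typical of this average.

Fukuda and Koenig [3] proved concentration for subsystems of at most $n^\kappa$ modes, $\kappa<1/3$. For equal squeezing, Iosue et al. [4] found the Rényi-2 Page curve and its constant correction. Youm et al. [5] obtained series for all positive integer $\alpha$ and weak typicality for integer $\alpha\ge2$. They reached unequal squeezing only at second order in the squeezing strengths, and only for $\alpha\geq 2$. They left open general unequal squeezing, non-integer $\alpha$, and von Neumann typicality.

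Two recent papers go further. Shou et al. [6] summed the series for integer $\alpha\ge2$. They also proved that the average Rényi-2 entropy is monotone in each squeezing strength, and gave bounds for partly squeezed inputs. Zhao [7] proved weak typicality of the von Neumann entropy for equal squeezing, with variance $O(\log^2 n)$. For $r\ne1/2$, Ref. [7] also excluded strong typicality, using a central limit theorem for the Jacobi ensemble. The exact formulas in these works rely on equal squeezing, which reduces the problem to the singular values of a block of $UU^T$.

In this work, we determine the distribution of the entropy up to $o(1)$ for every bounded squeezing profile, every $r\in(0,1)$ and every real $\alpha>0$. For equal squeezing, this recovers the known constant term. It also improves the variance bound of Ref. [7] to an explicit limit and settles the remaining cut $r=1/2$.

The proofs adapt several ideas from random matrix theory. Our self-consistent equation is of operator-valued subordination type, and we solve it by the contraction argument of Refs. [8, 9]. The fluctuation pattern is the real second-order freeness that Mingo and Popa [10] found for Haar unitaries and their transposes. We derive it from loop equations, as in Ref. [11], and Stein's method, as in Ref. [12]. Variances of a similar logarithmic form occur for wireless channels [13]. The main additional difficulty is that the entropy is singular at pure modes. We control this through exact formulas for the first and inverse moments of a determinant. The inverse moment uses an Ingham–Siegel integral in the manner of Ref. [14].

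Section II fixes the setup. Section III states the von Neumann result. Section IV treats general $\alpha$, closed forms and typicality. The proofs are in the appendices.

## II. Setup

Mode $i$ starts in a squeezed vacuum of strength $s_i\in[0,s_{\max}]$, with $s_{\max}$ fixed. Signs and phases can be absorbed into the Haar-random unitary $U\in\mathrm U(n)$. Let $\mu_n$ be the empirical distribution of the $s_i$. Let $V$ consist of the first $k$ rows of $U$, and put $\mathcal V=V\oplus\bar V$.

We use the basis of annihilation and creation operators, with vacuum covariance equal to the identity. Define
$$
A(z;s)=\begin{pmatrix}\cosh2s-z&\sinh2s\\ \sinh2s&\cosh2s+z\end{pmatrix},\qquad z\in(-1,1)\cup i\mathbb R .
$$
Let $A(z)$ be the direct sum of the blocks $A(z;s_i)$, where block $i$ acts on coordinates $i$ and $n+i$. The reduced covariance matrix is $\mathcal VA(0)\mathcal V^\dagger$. Its symplectic eigenvalues $\nu_j\ge1$ satisfy
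$$
L(z):=\log\det\big(\mathcal VA(z)\mathcal V^\dagger\big)=\sum_{j=1}^k\log(\nu_j^2-z^2). \tag{1}
$$
The Rényi entropy of the $k$ modes is [15]
$$
S_\alpha=\sum_jh_\alpha(\nu_j),\qquad h_\alpha(\nu)=\frac1{\alpha-1}\log\frac{(\nu+1)^\alpha-(\nu-1)^\alpha}{2^\alpha},
$$
and the limit $\alpha\to1$ gives the von Neumann entropy $S_1$.

Given $r\in(0,1)$ and a probability measure $\mu$ on $[0,s_{\max}]$, write $\langle\cdot\rangle$ for the average over $s\sim\mu$, and set $\varrho=\sqrt{r(1-r)}$. Let $T=\mathrm{diag}(t_1,t_2)$, with $\operatorname{Re}t_a>0$, solve
$$
t_a\,\big\langle (A+T)^{-1}\big\rangle_{aa}=1-r,\qquad a=1,2, \tag{2}
$$
where $A=A(z;s)$. By Lemma 2, the solution is unique and can be found by iteration. Define
$$
F(z)=\langle\log\det(A+T)\rangle-(1-r)\log(t_1t_2)+2r\log r+2(1-r)\log(1-r), \tag{3}
$$
$$
x(z;s)=\varrho^{-1}\big[1-r-T^{1/2}(A+T)^{-1}T^{1/2}\big],\qquad K(z,z')_{ab}=\langle x_{ab}(z)\,x_{ab}(z')\rangle . \tag{4}
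$$
With $\kappa_1=\langle x_{11}x_{22}\rangle$ and $\kappa_2=\langle x_{12}^2\rangle$, put
$$
b(z)=\frac12\log\frac{1-\kappa_1-\kappa_2}{1-\kappa_1+\kappa_2},\qquad
\mathcal C(z,z')=-\log\det[1-K(z,z')]-\log\det[1-K(z,-z')]. \tag{5}
$$
All logarithms and square roots are principal.

The *proportional regime* means that $k/n\to r\in(0,1)$ and $\mu_n\to\mu$ weakly. A superscript $(n)$ marks a quantity evaluated at $(k/n,\mu_n)$ instead of $(r,\mu)$. As in Ref. [4], $S_\alpha$ is *weakly typical* if $S_\alpha/\mathbb ES_\alpha\to1$ in probability, and *strongly typical* if $S_\alpha-\mathbb ES_\alpha\to0$ in probability.

## III. Von Neumann Entropy

The von Neumann entropy is obtained by integrating Eqs. (3) and (5) over an interval.

**Theorem 1 (von Neumann entropy).** *Define*
$$
\beta_1=r(1-\log2)+\frac12\int_0^1F(z)\,dz,\qquad \gamma_1=\frac12\int_0^1b(z)\,dz,\qquad v_1=\frac14\int_0^1\!\!\int_0^1\mathcal C(z,z')\,dz\,dz' .
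$$
*In the proportional regime, $S_1-n\beta_1^{(n)}$ converges in distribution, and in all moments, to $\mathcal N(\gamma_1,v_1)$. In particular,*
$$
\mathbb ES_1=n\beta_1^{(n)}+\gamma_1+o(1),\qquad \operatorname{Var}S_1\to v_1 .
$$
*The variance $v_1$ is positive unless $\mu=\delta_0$.*

The derivation starts from $S_1=k(1-\log2)+\frac12\int_0^1L(z)\,dz$. Equation (2) leads to an exact factorization $e^{L(z)}=e^{nF^{(n)}(z)}\det(1+px)$, where $p$ is a centred random projection and $x$ is deterministic and centred (Appendix A). The logarithm of the last factor has a Gaussian limit (Appendix B). Its size grows at most logarithmically as $z\to1$, uniformly in $n$ (Appendix C), so the limit can be integrated.

## IV. General Rényi-α Entropies

### A. Explicit formula

Only the weight given to $L(z)$ changes with $\alpha$. Define a finite signed measure $m_\alpha$ on $[0,1)\cup i(0,\infty)$ as follows. For $\alpha=1$, it is $dz/2$ on $[0,1)$. For $\alpha\neq1$, it is the sum of three parts:

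- an atom of mass $1/(\alpha-1)$ at $i\cot(\pi j/\alpha)$ for each integer $1\le j<\alpha/2$;
- if $\alpha$ is an even integer, an atom of mass $1/[2(\alpha-1)]$ at $0$;
- if $\alpha$ is not an integer, the continuous part
$$
\frac{\alpha}{2\pi(1-\alpha)}\,\frac{\sin\pi\alpha}{\cosh\alpha\theta-\cos\pi\alpha}\,d\theta,\qquad z=\tanh\frac\theta2,\quad\theta>0. \tag{6}
$$

The continuous part has density $O((1-z)^{\alpha-1})$ with respect to $dz$.

**Theorem 2 (Rényi-α entropy).** *For real $\alpha>0$, define*
$$
\beta_\alpha=\int\big[F(z)-r\log(1-z^2)\big]dm_\alpha,\qquad \gamma_\alpha=\int b\,dm_\alpha,\qquad v_\alpha=\iint\mathcal C\,dm_\alpha\,dm_\alpha .
$$
*These integrals converge absolutely. In the proportional regime, $\beta_\alpha^{(n)}\to\beta_\alpha$, and $S_\alpha-n\beta_\alpha^{(n)}$ converges in distribution, and in all moments, to $\mathcal N(\gamma_\alpha,v_\alpha)$. The variance $v_\alpha$ is positive unless $\mu=\delta_0$.*

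Theorem 1 is the case $\alpha=1$. The proof is completed in Appendix D. For integer $\alpha\ge2$, the integrals are finite sums.

### B. Closed forms

Equation (2) has an elementary solution in two useful cases.

**Corollary 3.** *(a) For $k=n/2$ and any squeezing profile with $\mu_n\to\mu$, let $\vartheta=\langle\tanh^2s\rangle$. Then*
$$
\mathbb ES_2=\sum_{i=1}^n\log\cosh s_i+\frac14\log\frac{1-\vartheta}{1+\vartheta}+o(1),\qquad \operatorname{Var}S_2\to-\frac12\log(1-\vartheta^2).
$$
*(b) For equal squeezing $s>0$, let $\nu_+=\cosh2s$ and $\nu_-^2=1+(1-2r)^2\sinh^22s$. Then for every $\alpha>0$,*
$$
\gamma_\alpha=\frac{h_\alpha(\nu_-)-h_\alpha(\nu_+)}4,\qquad v_\alpha=\sum_{\ell\ge1}\frac2\ell\Big(\int u^\ell\,dm_\alpha\Big)^2,
$$
*where*
$$
u(z)=\frac{\sqrt{\nu_+^2-z^2}-\sqrt{\nu_-^2-z^2}}{\sqrt{\nu_+^2-z^2}+\sqrt{\nu_-^2-z^2}} .
$$

Part (a) includes the common GBS configuration in which only some inputs are squeezed. For integer $\alpha\ge2$, the constant in part (b) agrees with Refs. [4, 6].

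### C. Typicality of entanglement

The next bound is non-asymptotic and covers subsystems of every size.

**Theorem 4 (concentration).** *For $\alpha>1/2$ there is $c=c(\alpha,s_{\max})>0$ such that, for all $n\ge3$, $1\le k<n$ and $u>0$,*
$$
\Pr\big[|S_\alpha-\mathbb ES_\alpha|>u\big]\le2\exp\Big(-\frac{c\,n\,u^2}{\min(k,n-k)}\Big).
$$

**Corollary 5.** *Suppose $\mu_n\to\mu\ne\delta_0$. In the proportional regime, every $S_\alpha$ with $\alpha>0$ is weakly typical and not strongly typical. For $\alpha>1/2$, $S_\alpha$ is strongly typical if and only if $\min(k,n-k)=o(n)$.*

Table I summarizes these statements.

| Order | $k/n\to r\in(0,1)$ | $\min(k,n-k)=o(n)$ |
|---|---|---|
| $\alpha>1/2$, including von Neumann | weak, not strong | strong |
| $0<\alpha\le1/2$ | weak, not strong | not treated here |

*Table I. Typicality for equal or unequal bounded squeezing with $\mu\ne\delta_0$.*

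## V. Conclusions and Open Questions

We have found the volume term, constant correction and limiting fluctuations of every Rényi entanglement entropy of a GBS state with bounded squeezing. This answers the questions of Ref. [5] on unequal squeezing, non-integer orders and von Neumann typicality.

Our argument gives no rate of convergence, and it does not cover squeezing that grows with $n$. Theorem 4 does not reach $\alpha\le1/2$. It would also be interesting to find the depth at which a local optical circuit reproduces the constant $\gamma_\alpha$, which is a finer test of randomness than the volume law.

## Appendix A: Reduction to a Centred Determinant

In Appendices A–C, $r=k/n$ lies in $[\varepsilon,1-\varepsilon]$ and $\langle\cdot\rangle$ is the average over the $n$ blocks. Constants $c,C>0$ may depend on $\varepsilon$, $s_{\max}$, $\alpha$ and the parameter $\eta$ below.

### 1. Integral representation

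**Lemma 1.** *For $\alpha>0$ and $\nu\ge1$,*
$$
h_\alpha(\nu)=\int\log\frac{\nu^2-z^2}{1-z^2}\,m_\alpha(dz).
$$

*Proof.* Both sides vanish at $\nu=1$, so we compare derivatives. For $\alpha=1$, we have $h_1'=\frac12\log\frac{\nu+1}{\nu-1}=\frac12\int_0^1\frac{2\nu\,dz}{\nu^2-z^2}$. For integer $\alpha\ge2$, the claim is the factorization of $(\nu+1)^\alpha-(\nu-1)^\alpha$ used in Ref. [5].

Otherwise, set $q=(\nu-1)/(\nu+1)$. Then
$$
h_\alpha'(\nu)=\frac{\alpha}{\alpha-1}\,\frac{1-q^{\alpha-1}}{(\nu+1)(1-q^\alpha)} .
$$
This function is odd and meromorphic on $\mathbb C\setminus[-1,1]$. It vanishes at infinity and is $o(|\nu\mp1|^{-1})$ at $\pm1$. Its poles are $\pm i\cot(\pi j/\alpha)$ for $1\le j<\alpha/2$, each with residue $1/(\alpha-1)$. At $\nu=z+i0$ with $z=\tanh(\theta/2)$, we have $q=e^{i\pi-\theta}$, and $-\pi^{-1}\operatorname{Im}h_\alpha'\,dz$ equals Eq. (6). Cauchy's formula now gives $h_\alpha'(\nu)=\int2\nu(\nu^2-z^2)^{-1}dm_\alpha$. ∎

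### 2. The self-consistent equation

Call $A$ *admissible* if it is a direct sum of $n$ complex symmetric $2\times2$ blocks, with $\operatorname{Re}A=(A+A^\dagger)/2\ge\eta$ and $\|A\|\le1/\eta$. Each $A(z)$ is admissible for some $\eta$ independent of $n$.

Equations (2)–(4) define $T$, $F(A)$, $x=x(A)$ and $K(x,x')$ for all admissible matrices. Let $\tau$ exchange the indices $1$ and $2$, and put $\tilde x=\tau x\tau$. Since $A(-z)=\tau A(z)\tau$, we have $x(-z)=\tilde x(z)$. Equation (5) therefore extends as
$$
b(x)=\big[\log(1-K(x,\tilde x))\big]_{21},\qquad \mathcal C(x,x')=\sum_{\ell\ge1}\frac{\operatorname{Tr}K(x,x')^\ell+\operatorname{Tr}K(x,\tilde x')^\ell}{\ell}. \tag{A1}
$$

**Lemma 2.** *(i) Equation (2) has a unique solution with $\operatorname{Re}t_a>0$. It lies in a fixed compact subset of this region and is holomorphic in $A$. A point of a fixed compact subset that solves Eq. (2) with error $\delta$ is within $C\delta$ of the solution. If $A$ is real with spectrum in $[\lambda_-,\lambda_+]$, then $t_a\in\frac{1-r}r[\lambda_-,\lambda_+]$.*

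*(ii) For admissible $A,A'$, the spectral radius of $K(x,x')$ is at most $1-c$.*

*Both statements also hold when $\langle\cdot\rangle$ is an average over any probability distribution of admissible blocks.*

*Proof.* (i) Put $g_a=\langle(A+T)^{-1}\rangle_{aa}$. Equation (2) says $t=\Phi(t)$, where $\Phi_a(t)=\frac{1-r}r(1/g_a-t_a)$.

The $(1,1)$ entry of a block of $(A+T)^{-1}$ is $1/(t_1+w)$, with $w=A_{11}-A_{12}^2/(A_{22}+t_2)$. We have $|w|\le\eta^{-1}+\eta^{-3}$. Also $w=y^\dagger(A+\mathrm{diag}(0,t_2))y$ for $y=(1,-A_{12}/(A_{22}+t_2))^T$, so $\operatorname{Re}w\ge\eta$. Thus all the $w$ lie in a closed disc $D$ in the right half-plane that depends only on $\eta$.

The map $w\mapsto1/(t_1+w)$ sends $D$ to a disc, which is convex. Averaging gives $1/g_1-t_1\in D$, and the same holds for $a=2$. So $\Phi$ maps the product of two right half-planes holomorphically into a fixed compact subset. By the Schwarz–Pick lemma, it is a uniform strict contraction for the larger of the two hyperbolic distances. This proves all but the last claim. For that claim, take $t_a>0$ and replace $D$ by $[\lambda_-,\lambda_+]$.

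(ii) Let $N=(A+T)^{-1}$ and $u_a=\operatorname{Re}t_a/|t_a|$. Average the $(a,a)$ entry of $\operatorname{Re}N=N(\operatorname{Re}A+\operatorname{Re}T)N^\dagger$ and multiply by $|t_a|$. By Eq. (2),
$$
(1-r)u_a\ge c+\sum_b|t_at_b|\langle|N_{ab}|^2\rangle u_b=c+(1-r)^2u_a+\varrho^2\sum_b\langle|x_{ab}|^2\rangle u_b .
$$
Hence $\sum_b\langle|x_{ab}|^2\rangle u_b\le(1-c)u_a$. The Cauchy–Schwarz inequality gives $\sum_b|K_{ab}|\sqrt{u_bu_b'}\le(1-c)\sqrt{u_au_a'}$, which bounds the spectral radius. ∎

### 3. Exact factorization

Let $P_1=P=V^\dagger V$, $P_2=P^T$ and $Q_a=1-P_a$. Put $\mathcal P=P_1\oplus P_2$ and $p=p_1\oplus p_2=(\mathcal P-r)/\varrho$. Define
$$
f(A)=\operatorname{Tr}\log(\mathcal VA\mathcal V^\dagger)-nF(A),\qquad \hat A=T^{-1/2}AT^{-1/2},\qquad X=\hat A(1+\hat A)^{-1}=r+\varrho x .
$$
Equation (2) says that $\langle x_{11}\rangle=\langle x_{22}\rangle=0$. Multiplying on the left by $\mathcal P$ and by $1-\mathcal P$ shows that
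$$
1+px=\Big[\frac{\mathcal P\hat A}r+\frac{1-\mathcal P}{1-r}\Big](1+\hat A)^{-1}. \tag{A2}
$$
Taking determinants gives
$$
\det(1+px)=\frac{\det(\mathcal V\hat A\mathcal V^\dagger)}{r^{2k}(1-r)^{2(n-k)}\det(1+\hat A)}=e^{f(A)} . \tag{A3}
$$
If $A$ is a positive multiple of the identity, then $x=0$ and $f=0$.

## Appendix B: Gaussian Fluctuations of the Determinant

For anti-Hermitian $\xi$, let $\partial_\xi$ be the derivative along $U\mapsto Ue^{-t\xi}$. Extend it complex-linearly in $\xi$, and write $\partial_{ij}$ when $\xi$ is the matrix unit $e_{ij}$. Haar invariance gives $\mathbb E\,\partial_\xi g=0$. With $\Xi=\xi\oplus(-\xi^T)$, we have $\partial_\xi\mathcal V=-\mathcal V\Xi$ and $\partial_\xi\mathcal V^\dagger=\Xi\mathcal V^\dagger$.

We use concentration on $\mathrm U(n)$, $n\geq3$ [16, Theorem 5.17]. If $g$ is real and $D$-Lipschitz for the Hilbert–Schmidt norm, then
$$
\Pr[|g-\mathbb Eg|>u]\le2e^{-cnu^2/D^2} \tag{B1}
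$$
with an absolute constant $c$. Complex functions are split into real and imaginary parts. Let $\Pi_1,\Pi_2$ project onto the two halves of $\mathbb C^{2n}$, and let $B_{ab}$ denote the $n\times n$ blocks of a matrix $B$.

### 1. The remainder is bounded

Let $G=\mathcal V^\dagger(\mathcal VA\mathcal V^\dagger)^{-1}\mathcal V$, so that $\|G\|\le1/\eta$. Differentiation gives
$$
\partial_\xi G=(1-GA)\Xi G-G\Xi(1-AG),\qquad\partial_\xi f=\operatorname{Tr}G[A,\Xi]. \tag{B2}
$$
Thus $f$ and $\operatorname{Tr}G_{aa}$ are $C\sqrt n$-Lipschitz. By Eq. (B1), their centred moments are bounded.

**Lemma 3.** *For admissible $A$, we have $\|\mathbb EG-(A+T)^{-1}\|\le C/n$ and $\|f(A)\|_{L^q}\le C_q$ for every $q<\infty$.*

*Proof.* Multiply $\mathbb E\,\partial_{ij}G=0$ on the left by $e_{ji}\oplus0$ and sum over $i,j$. The part $e_{ij}$ of $\Xi$ produces traces, through $\sum e_{ji}Be_{ij}=(\operatorname{Tr}B)1$. The part $-e_{ji}$ produces terms of norm $O(1)$, through $\sum e_{ji}Be_{ji}=B^T$. Repeat this with $0\oplus e_{ij}$. Since $\operatorname{Tr}(GA)_{aa}=k$, we obtain, in operator norm,
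$$
\mathbb E\big[(n-k)\Pi_aG-(\operatorname{Tr}G_{aa})\,\Pi_a(1-AG)\big]=O(1),\qquad a=1,2 .
$$
Replacing $\operatorname{Tr}G_{aa}$ by its mean $n\hat g_a$ costs another $O(1)$.

Since $\operatorname{Re}(\mathcal VA\mathcal V^\dagger)^{-1}\ge\eta^3$, the numbers $\hat t_a=(1-r)/\hat g_a$ lie in a fixed compact subset of the right half-plane. The last display becomes $(A+\hat T)\mathbb EG=1+O(1/n)$, so $\mathbb EG=(A+\hat T)^{-1}+O(1/n)$. Taking block traces shows that $\hat T$ solves Eq. (2) with error $O(1/n)$. Lemma 2 gives $\hat T=T+O(1/n)$, which proves the first claim.

Now let $A_\lambda=1-\lambda+\lambda A$. Equation (2) says that the right side of Eq. (3) is stationary in $T$. Therefore
$$
\frac d{d\lambda}\mathbb Ef(A_\lambda)=\operatorname{Tr}\big[(A-1)\big(\mathbb EG_\lambda-(A_\lambda+T_\lambda)^{-1}\big)\big]=O(1).
$$
As $f(A_0)=0$, we get $\mathbb Ef(A)=O(1)$. Concentration gives the second claim. ∎

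### 2. Centred words

Define
$$
\mathcal L=-\frac1{2n}\sum_{ij}\partial_{ij}\partial_{ji},\qquad\Gamma(g,g')=-\frac1{2n}\sum_{ij}\partial_{ij}g\,\partial_{ji}g' .
$$
Then $\mathbb E[g'\mathcal Lg]=-\mathbb E\Gamma(g,g')$ and $\mathcal Lp=-p$. From $\partial_{ij}P=Q_1e_{ij}P-Pe_{ij}Q_1$, we get, for $n\times n$ matrices $B,B'$,
$$
\sum_{ij}\operatorname{Tr}(B\,\partial_{ij}P_a\,B'\,\partial_{ji}P_a)=-\operatorname{Tr}(P_aB)\operatorname{Tr}(Q_aB')-\operatorname{Tr}(Q_aB)\operatorname{Tr}(P_aB'), \tag{B3}
$$
$$
\sum_{ij}\operatorname{Tr}(B\,\partial_{ij}P_1\,B'\,\partial_{ji}P_2)=-\operatorname{Tr}(P_2BQ_1B'^T)-\operatorname{Tr}(Q_2BP_1B'^T). \tag{B4}
$$
Call a deterministic $2n\times2n$ matrix *centred* if both diagonal blocks are traceless. Below, a random $o(1)$ tends to zero in every $L^q$.

**Lemma 4.** *Fix $\ell\ge1$. If $B_1,\dots,B_\ell$ are deterministic with bounded norms, and all but at most one are centred, then $n^{-1}\operatorname{Tr}(pB_1\cdots pB_\ell)=o(1)$.*

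*Proof.* Rotate the exceptional matrix to the last place and expand in blocks. It suffices to show that $n^{-1}\operatorname{Tr}(p_{a_1}B_1\cdots p_{a_\ell}B_\ell)=o(1)$ for $n\times n$ matrices such that $\operatorname{Tr}B_j=0$ whenever $j<\ell$ and $a_j=a_{j+1}$. By Eq. (B1), only the mean needs to be estimated.

We use induction on $\ell$. The case $\ell=1$ follows from $\mathbb Ep_a=0$. For $\ell>1$, write $p_{a_1}=-\mathcal Lp_{a_1}$ and integrate by parts. This gives one term for each position $j\ge2$. If $a_j\ne a_1$, the term is $O(1/n)$ by Eq. (B4).

If $a_j=a_1$, put $W=B_1p_{a_2}\cdots B_{j-1}$. By Eq. (B3), the term is bounded by $Cn^{-1}\mathbb E(|\operatorname{Tr}W|+|\operatorname{Tr}p_{a_1}W|)$. Both traces are shorter words of the same kind, except that $\operatorname{Tr}W=\operatorname{Tr}B_1=0$ when $j=2$. ∎

### 3. Identification of the limit

**Proposition 5.** *Let $A^1,\dots,A^q$ be admissible, possibly depending on $n$, and put $x^j=x(A^j)$. Then $\mathbb E\prod_jf(A^j)$ differs by $o(1)$ from the Gaussian (Wick) moment with means $b(x^j)$ and covariances $\mathcal C(x^i,x^j)$.*

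*Proof.* We first treat centred $x$ with symmetric blocks and with $\|x\|$ below a small constant. Then $\|px\|\le1/2$, and $\hat A=X(1-X)^{-1}$ is admissible with $T=1$. By Eq. (A3) and continuity, $f[x]:=\operatorname{Tr}\log(1+px)$ equals $f(\hat A)$. By Lemma 3, it is bounded in every $L^q$.

Put $R=x(1+px)^{-1}$, so that $df=\operatorname{Tr}(R\,dp)$ and $dR=-R\,dp\,R$. Let $R'$ correspond to a second matrix $x'$. Since $\tau p^T\tau=p$, the matrix corresponding to $\tilde x$ is $\tilde R=\tau R^T\tau$.

*Step 1: two resolvents.* Let $\hat\Theta_{ab}=n^{-1}\operatorname{Tr}(\Pi_aR\Pi_bR')$, and expand $R,R'$ in their norm-convergent power series. The only letters that may fail to be centred are the junctions $x\Pi_bx'$ and $x'\Pi_ax$. Inserting $p$ next to $\Pi_a$ or $\Pi_b$ removes a junction, so by Lemma 4 it makes the trace $o(1)$. Hence
$$
n^{-1}\operatorname{Tr}(P_aR_{ab}Q_bR'_{ba})=\varrho^2\hat\Theta_{ab}+o(1), \tag{B5}
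$$
and the same holds with $P$ and $Q$ exchanged.

Next substitute $R=x-xpR$ and $R'=x'-R'px'$. The cross terms are $o(1)$ by Lemma 4, so
$$
\hat\Theta_{ab}=K_{ab}+n^{-1}\operatorname{Tr}\big(p\,x'\Pi_ax\,p\,R\Pi_bR'\big)+o(1).
$$
The matrix $x'\Pi_ax$ is $\sum_dK_{ad}\Pi_d$ plus a centred matrix, whose contribution is $o(1)$. Also $p\Pi_dp=\Pi_d(1+(1-2r)p/\varrho)$. Thus $\hat\Theta=K+K\hat\Theta+o(1)$, that is,
$$
\hat\Theta=\Theta(x,x')+o(1),\qquad\Theta:=K(1-K)^{-1}.
$$

*Step 2: one resolvent.* Lemma 4 gives $n^{-1}\operatorname{Tr}(Q_aR_{aa})=o(1)$. Equation (A2) gives $\mathcal P(1+px)^{-1}\mathcal P=r(G+\mathcal P)$, where $G$ is built from $\hat A$. Since $pR=1-(1+px)^{-1}$, it follows that
$$
\mathcal PR\mathcal P=\frac\varrho{1-r}\big[(1-r)\mathcal P-rG\big].
$$
By Lemma 3, $\mathbb E\operatorname{Tr}G_{aa}=n(1-r)+O(1)$. Therefore $\operatorname{Tr}(P_aR_{aa})$ is bounded in every $L^q$.

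*Step 3: the generator.* We have
$$
\mathcal Lf=-\operatorname{Tr}(Rp)+\frac1{2n}\sum_{ij}\operatorname{Tr}(R\,\partial_{ij}p\,R\,\partial_{ji}p).
$$
By Eq. (B3) and Step 2, the diagonal blocks contribute $o(1)$ to the sum. For the off-diagonal blocks, use Eq. (B4), the identity $(R_{12})^T=\tilde R_{12}$, and Eq. (B5). This gives
$$
\mathcal Lf[x]=-\operatorname{Tr}(Rp)-2\Theta_{21}(x,\tilde x)+o(1). \tag{B6}
$$
Moreover, $df=\varrho^{-1}\operatorname{Tr}(\hat R\,dP)$ with $\hat R=R_{11}+\tilde R_{11}$. Hence
$$
\Gamma(f[x],f[x'])=\frac{\operatorname{Tr}(P\hat RQ_1\hat R'+Q_1\hat RP\hat R')}{2n\varrho^2}=\operatorname{Tr}\Theta(x,x')+\operatorname{Tr}\Theta(x,\tilde x')+o(1), \tag{B7}
$$
where we used $\Theta_{11}(\tilde x,\tilde x')=\Theta_{22}(x,x')$.

Now set $g=\int_0^1f[wx]\,dw/w$. When $x$ is replaced by $wx$, the term $\operatorname{Tr}(Rp)$ becomes $w\,\partial_wf[wx]$. The errors in Eqs. (B6) and (B7) are then $O(w)$ in $L^q$, so they can be integrated. By Eq. (A1),
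$$
\mathcal Lg=-f[x]+b(x)+o(1),\qquad\Gamma(g,f[x'])=\mathcal C(x,x')+o(1).
$$
Integration by parts yields
$$
\mathbb E\Big[(f[x]-b(x))\prod_jf[x^j]\Big]=\sum_j\mathcal C(x,x^j)\,\mathbb E\prod_{i\ne j}f[x^i]+o(1).
$$
This is the recursion for Gaussian moments. The proposition follows for small $x^j$ by induction on $q$.

*Step 4: continuation.* For general $A^j$, put $A^j_\lambda=1-\lambda+\lambda A^j$. These matrices are admissible, with a smaller $\eta$, for $\lambda$ in a fixed connected complex neighbourhood of $[0,1]$. Let $\Delta_n(\lambda)$ be the difference between $\mathbb E\prod_jf(A^j_\lambda)$ and the corresponding Gaussian moment. It is holomorphic and uniformly bounded, by Lemmas 2 and 3.

For small $|\lambda|$, we have $x(A_\lambda^j)=O(|\lambda|)$, and $f(A_\lambda^j)=f[x(A_\lambda^j)]$ by Eq. (A3) and continuity. So $\Delta_n(\lambda)\to0$ there. Vitali's theorem gives $\Delta_n(1)\to0$. ∎

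## Appendix C: A Uniform Bound at the Pure Endpoint

The matrices $A(z)$ degenerate as $z\to1$, so Lemma 3 is not uniform there. Write $f(z)=f(A(z))$.

**Lemma 6.** *For $n\ge8/\varepsilon$ and $z\in[0,1)$, we have $\mathbb Ee^{\pm f(z)}\le C(1-z^2)^{-C}$. Consequently,*
$$
\|f(z)\|_{L^q}\le C_q\log\frac e{1-z^2}.
$$

*Proof.* Each block of $A(z)$ has determinant $1-z^2$ and bounded trace. By Lemma 2(i), $\hat A$ is real and satisfies $\omega\le\hat A\le1/\omega$, with $\omega=c(1-z^2)<1$. Let $\hat A_i$ be its blocks. We use Eq. (A3), and fix normalizing constants by comparison with $\hat A^\circ=\frac r{1-r}1$, for which $f=0$.

*First moment.* Let $v_I$ be the $k\times k$ minor of $V$ on the columns $I$. The Cauchy–Binet formula writes $\det(\mathcal V\hat A\mathcal V^\dagger)$ as a sum of terms
$$
v_{I_1}\bar v_{I_2}\bar v_{J_1}v_{J_2}\det\hat A_{(I_1,I_2),(J_1,J_2)} .
$$
The minor of $\hat A$ vanishes unless $1_{I_1}+1_{I_2}=1_{J_1}+1_{J_2}$. By invariance under column phases, the expectation vanishes unless $1_{I_1}-1_{I_2}=1_{J_1}-1_{J_2}$. So only the terms with $I_a=J_a$ survive.

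Let $j=|I_1\setminus I_2|$. For a standard complex Gaussian $k\times n$ matrix in place of $V$, applying Gram–Schmidt to the shared columns first gives
$$
\mathbb E|v_{I_1}v_{I_2}|^2=(j!)^2\prod_{\ell=j+1}^k\ell(\ell+1)=\frac{k!\,(k+1)!}{j+1}.
$$
That Gaussian matrix is an independent positive matrix times $V$. Hence the Haar expectation is also proportional to $1/(j+1)$.

Take independent $\zeta_i\in\{0,1\}^2$, equal to $(0,0),(1,0),(0,1),(1,1)$ with probabilities proportional to $1,(\hat A_i)_{11},(\hat A_i)_{22},\det\hat A_i$. Let $N$ count the $i$ with $\zeta_i=(1,0)$. We have shown that
$$
\mathbb Ee^f=\frac{J(\hat A)}{J(\hat A^\circ)},\qquad J(\hat A)=\mathbb E\,\frac{\mathbf 1\{\sum_i\zeta_i=(k,k)\}}{1+N}.
$$
For $\hat A^\circ$, all coordinates are independent Bernoulli$(r)$ variables. Stirling's formula gives $J(\hat A^\circ)\ge c/n^2$.

For $\hat A$, each of the four probabilities is at least $\pi_0=\omega^4/4$. Thus $|\mathbb Ee^{i\theta\cdot\zeta_i}|\le e^{-c\pi_0^2|\theta|^2}$ on $[-\pi,\pi]^2$. Fourier inversion gives $\Pr[\sum\zeta_i=(k,k)]\le C/(n\pi_0^2)$. The Chernoff bound gives $\Pr[N\le n\pi_0/2]\le e^{-n\pi_0/8}$. Together these give $J(\hat A)\le C/(n^2\pi_0^3)$, so $\mathbb Ee^f\le C\omega^{-12}$.

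*Inverse moment.* Write $\det(\mathcal V\hat A\mathcal V^\dagger)^{-1}$ as a Gaussian integral over $(\psi_1,\bar\psi_2)\in\mathbb C^{2k}$. The exponent depends only on the $n\times2$ matrix $Y=V^\dagger(\psi_1,\psi_2)$. It equals $-\mathsf q(Y)$, where
$$
\mathsf q(Y)=\sum_i\big[(\hat A_i)_{11}|Y_{i1}|^2+(\hat A_i)_{22}|Y_{i2}|^2+2(\hat A_i)_{12}\operatorname{Re}(Y_{i1}Y_{i2})\big].
$$
Given $(\psi_1,\psi_2)$, the matrix $Y$ is uniform among those with the same Gram matrix. Under Lebesgue measure on $\mathbb C^{\ell\times2}$, the Gram matrix has density proportional to $\det^{\ell-2}$. Hence
$$
\mathbb E\det(\mathcal V\hat A\mathcal V^\dagger)^{-1}\propto\int e^{-\mathsf q(Y)}\det(Y^\dagger Y)^{-(n-k)}\,dY .
$$
Insert the integral over positive $2\times2$ matrices
$$
\det(Y^\dagger Y)^{-(n-k)}\propto\int_{\Lambda>0}e^{-\operatorname{Tr}\Lambda Y^\dagger Y}(\det\Lambda)^{n-k}\,\frac{d\Lambda}{(\det\Lambda)^2},
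$$
and integrate over $Y$. The result is $\mathbb Ee^{-f}=I(\hat A)/I(\hat A^\circ)$, where $I(\hat A)=\int e^{-\chi(\Lambda)}(\det\Lambda)^{-2}d\Lambda$ and
$$
\chi(\Lambda)=\frac12\sum_i\log\det(\mathsf A_i+\Lambda\oplus\bar\Lambda)-(n-k)\log\det\Lambda-\log\det(1+\hat A).
$$
Here $\mathsf A_i$ is the $4\times4$ matrix that acts as $\hat A_i$ on the ordered coordinate pairs $(1,4)$ and $(3,2)$. Note that $\chi(1)=0$.

Write $\Lambda=e^{tH}$, with $t\ge0$ and $H$ Hermitian of norm one. The measure $(\det\Lambda)^{-2}d\Lambda$ has density $\sinh^2(\Delta/2)/(\Delta/2)^2$ with respect to the four-dimensional Lebesgue measure $d(tH)$, where $\Delta$ is the eigenvalue gap of $tH$. This density lies in $[1,e^{2t}]$.

Put $\mathcal H=H\oplus\bar H$ and $W_i=(1+e^{-t\mathcal H/2}\mathsf A_ie^{-t\mathcal H/2})^{-1}$. Along the ray,
$$
\chi'=\frac12\sum_i\operatorname{Tr}(\mathcal HW_i)-(n-k)\operatorname{Tr}H,\qquad\chi''=\frac12\sum_i\operatorname{Tr}\big(\mathcal HW_i\mathcal H(1-W_i)\big).
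$$
At $t=0$, the $(1,2)$ and $(3,4)$ entries of $W_i$ vanish. By Eq. (2), each diagonal entry sums over $i$ to $n-k$. So $\chi'(0)=0$. Both $W_i$ and $1-W_i$ are at least $\omega e^{-t}/2$, and therefore
$$
cn\omega^2\min(t^2,t)\le\chi\le Cnt^2 .
$$
The upper bound also holds for $\hat A^\circ$, and gives $I(\hat A^\circ)\ge c/n^2$.

For large $t$, use the three inequalities
$$
\det(\mathsf A_i+\Lambda\oplus\bar\Lambda)^{1/2}\ge\omega^2\det(1+\Lambda),\qquad\det(1+\hat A_i)\le4/\omega^2,\qquad n\log(1+e^y)-(n-k)y\ge\varepsilon n|y| .
$$
They give $\chi\ge\varepsilon nt/2$ for $t\ge t_0:=(2/\varepsilon)\log(4/\omega^4)$. Hence
$$
I(\hat A)\le Ce^{2t_0}\int_0^\infty e^{-cn\omega^2\min(t^2,t)}t^3\,dt+C\int_{t_0}^\infty e^{(2-\varepsilon n/2)t}\,t^3\,dt\le\frac{C\omega^{-C}}{n^2}.
$$
This proves $\mathbb Ee^{-f}\le C\omega^{-C}$. The $L^q$ bound follows from Markov's inequality. ∎

## Appendix D: Proofs of the Main Results

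### 1. Convergence in Theorems 1 and 2

By Eq. (1) and Lemma 1,
$$
S_\alpha-n\beta_\alpha^{(n)}=\int f(z)\,m_\alpha(dz).
$$
For fixed $z$, the stability in Lemma 2(i) gives $T^{(n)}\to T$. So $F^{(n)}$, $b^{(n)}$ and $\mathcal C^{(n)}$ converge pointwise. By Proposition 5, all joint moments of the $f(z)$ converge to Gaussian moments with mean $b$ and covariance $\mathcal C$.

Lemma 3 controls the finitely many imaginary atoms of $m_\alpha$, and Lemma 6 controls $[0,1)$. The function $\log\frac e{1-z^2}$ is $|m_\alpha|$-integrable on $[0,1)$ for every $\alpha>0$. Passing to the limit in Lemma 6 bounds $|b(z)|$ and $\mathcal C(z,z)^{1/2}$ by a multiple of this function. Lemma 2(i) gives the same bound for $|F^{(n)}(z)|$. Thus the integrals in Theorem 2 converge absolutely, and $\beta_\alpha^{(n)}\to\beta_\alpha$.

By Hölder's inequality and dominated convergence, every moment of $\int f\,dm_\alpha$ converges to the corresponding moment of $\mathcal N(\gamma_\alpha,v_\alpha)$. A Gaussian is determined by its moments, so convergence in distribution follows. Finally, $\int_0^1\log(1-z^2)\,dz=2\log2-2$ gives the form of $\beta_1$ in Theorem 1. ∎

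### 2. Positivity of the variance

For $\ell\ge1$, define a function of $a_1,\dots,a_\ell\in\{1,2\}$ and $s_1,\dots,s_\ell\in[0,s_{\max}]$ by
$$
\Psi_\ell(z)=\frac1{\sqrt{2\ell}}\Big[\prod_{j=1}^\ell x_{a_ja_{j+1}}(z;s_j)+\prod_{j=1}^\ell\tilde x_{a_ja_{j+1}}(z;s_j)\Big],\qquad a_{\ell+1}=a_1 .
$$
It is real, because $x$ is real for real $z$, and $\bar x=\tilde x$ for imaginary $z$. Regard $\Psi=(\Psi_\ell)_{\ell\geq1}$ as a vector in the direct sum of the $L^2$ spaces for counting measure in the $a_j$ and $\mu$ in the $s_j$. Equation (A1) says that $\mathcal C(z,z')$ is the inner product of $\Psi(z)$ and $\Psi(z')$. Therefore
$$
v_\alpha=\Big\|\int\Psi\,dm_\alpha\Big\|^2 .
$$

Suppose that $v_\alpha=0$ and that the support of $\mu$ contains some $s>0$. The entries of $x$ are bounded on the support of $m_\alpha$, since $0<X<1$ for real $z$. So each $\int\Psi_\ell\,dm_\alpha$ is continuous in the $s_j$, and it must vanish when all $s_j=s$. Choosing suitable index sequences gives
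$$
\int x_{12}^{2\ell}\big(x_{11}^ix_{22}^j+x_{11}^jx_{22}^i\big)\,dm_\alpha=0\qquad(\ell\ge1,\ i,j\ge0).
$$
Thus the signed measure $x_{12}^2\,m_\alpha$ annihilates every polynomial in the three bounded real functions $x_{12}^2$, $x_{11}+x_{22}$ and $x_{11}x_{22}$.

These three functions determine the left side of the identity
$$
\frac{\det X\,\det(1-X)}{X_{12}^2}=\frac{\det\hat A}{\hat A_{12}^2}=\frac{1-z^2}{\sinh^22s}. \tag{D1}
$$
They therefore separate the points of $[0,1)\cup i(0,\infty)$. By the Weierstrass approximation theorem, $x_{12}^2\,m_\alpha=0$. But $x_{12}$ never vanishes when $s>0$, and $m_\alpha\neq0$. This is a contradiction. ∎

### 3. Closed forms

For Corollary 3(a), we have $m_2=\frac12\delta_0$. At $z=0$ and $r=1/2$, Eq. (2) is solved by $T=1$. Then $F(0)=2\langle\log\cosh s\rangle$, $x_{11}=x_{22}=0$ and $x_{12}=\tanh s$. Substituting in Eq. (5) gives the claim.

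For part (b), $x$ does not depend on the block, so centring forces $x_{11}=x_{22}=0$. Put $u=x_{12}^2$, so that $|u|<1$ by Lemma 2(ii). Equation (D1) becomes $\varrho^2(1+u)^2/u=(\nu_+^2-z^2)/\sinh^22s$. Equivalently,
$$
\Big(\frac{1-u}{1+u}\Big)^2=\frac{\nu_-^2-z^2}{\nu_+^2-z^2}.
$$
Equation (5) now gives
$$
b(z)=\frac14\log\frac{\nu_-^2-z^2}{\nu_+^2-z^2},\qquad\mathcal C(z,z')=-2\log\big(1-u(z)u(z')\big).
$$
Apply Lemma 1 to the first expression and expand the logarithm in the second. ∎

### 4. Concentration and typicality

For Theorem 4, purity of the global state lets us assume $k\le n-k$. For $z\in[0,1)$, the matrix $G$ is Hermitian and satisfies $GAG=G$. Hence
$$
\|GA\|\le\|G\|^{1/2}\|A\|^{1/2}\le C(1-z^2)^{-1/2},
$$
with $C$ depending only on $s_{\max}$. Since $GA$ has rank $2k$, Eq. (B2) shows that $L(z)$ is $C\sqrt{k/(1-z^2)}$-Lipschitz in $U$. At the imaginary atoms it is $C\sqrt k$-Lipschitz. For $\alpha>1/2$, the function $(1-z^2)^{-1/2}$ is $|m_\alpha|$-integrable on $[0,1)$. By Lemma 1, $S_\alpha$ is $C\sqrt k$-Lipschitz, and Eq. (B1) proves Theorem 4.

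For Corollary 5, in the proportional regime $S_\alpha-\mathbb ES_\alpha$ converges to a nondegenerate Gaussian. This excludes strong typicality. Since $S_\alpha\ge0$, it also forces $\mathbb ES_\alpha\to\infty$, which gives weak typicality. If $\alpha>1/2$ and $\min(k,n-k)=o(n)$, Theorem 4 gives strong typicality. If $\min(k,n-k)\neq o(n)$, some subsequence is in the proportional regime, and strong typicality fails along it. ∎

## References

[1] C. S. Hamilton, R. Kruse, L. Sansoni, S. Barkhofen, C. Silberhorn, and I. Jex, Gaussian boson sampling, Phys. Rev. Lett. **119**, 170501 (2017).

[2] D. N. Page, Average entropy of a subsystem, Phys. Rev. Lett. **71**, 1291 (1993).

[3] M. Fukuda and R. Koenig, Typical entanglement for Gaussian states, arXiv:1903.04126.

[4] J. T. Iosue, A. Ehrenberg, D. Hangleiter, A. Deshpande, and A. V. Gorshkov, Page curves and typical entanglement in linear optics, Quantum **7**, 1017 (2023).

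[5] J. Youm, J. T. Iosue, A. Ehrenberg, Y.-X. Wang, and A. V. Gorshkov, Average Rényi entanglement entropy in Gaussian boson sampling, arXiv:2403.18890.

[6] L. Shou, A. Ehrenberg, Y.-X. Wang, J. T. Iosue, and A. V. Gorshkov, Anticoncentration and entanglement in Gaussian boson sampling, arXiv:2609.01241.

[7] H. Zhao, Weak typicality of von Neumann entanglement entropy in Gaussian boson sampling, arXiv:2608.17274.

[8] J. W. Helton, R. Rashid Far, and R. Speicher, Operator-valued semicircular elements: solving a quadratic matrix equation with positivity constraints, Int. Math. Res. Not. **2007**, rnm086.

[9] S. T. Belinschi, T. Mai, and R. Speicher, Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem, J. Reine Angew. Math. **732**, 21 (2017).

[10] J. A. Mingo and M. Popa, Freeness and the transposes of unitarily invariant random matrices, arXiv:1411.6173.

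[11] A. Guionnet and J. Novak, Asymptotics of unitary multimatrix models: the Schwinger–Dyson lattice and topological recursion, J. Funct. Anal. **268**, 2851 (2015).

[12] G. Lambert, M. Ledoux, and C. Webb, Quantitative normal approximation of linear statistics of β-ensembles, Ann. Probab. **47**, 2619 (2019).

[13] W. Hachem, O. Khorunzhiy, P. Loubaton, J. Najim, and L. Pastur, A new approach for mutual information analysis of large dimensional multi-antenna channels, IEEE Trans. Inf. Theory **54**, 3987 (2008).

[14] Y. V. Fyodorov, Negative moments of characteristic polynomials of random matrices: Ingham–Siegel integral as an alternative to Hubbard–Stratonovich transformation, Nucl. Phys. B **621**, 643 (2002).

[15] A. Serafini, *Quantum Continuous Variables* (CRC Press, 2017).

[16] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge University Press, 2019).
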